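# Exact Second-Order Security of Quantum Key Distribution with Imperfect Sources and Uncharacterized Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-key security proofs for quantum key distribution (QKD) shorten the asymptotic key by an amount of order $\sqrt n$. The best general proofs bound the resulting secrecy error by a Chernoff-type estimate. We determine the true error against coherent attacks, up to a term that vanishes as $n\to\infty$. The result covers prepare-and-measure protocols with a binary raw key, finitely many known source states of finite rank, lossy channels, and measurements that may be uncharacterized. The error equals the Gaussian tail of the best collective attack, except in one degenerate case, for which we give an exact variational formula. It is always smaller than the bound from Rényi entropy accumulation, and we construct an attack that attains it.

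**Keywords:** quantum key distribution; source imperfections; finite-key security; second-order asymptotics

## 1. Introduction

Quantum key distribution (QKD) lets Alice and Bob turn $n$ quantum signals into a key that is secret from an adversary, Eve. A security proof for real devices must cope with two facts: the emitted states are not the ideal ones, and $n$ is finite.

Boyer, Brassard, Godbout, Liss, and Virally [1] handled both for three linearly dependent pure states, a lossless channel, and uncharacterized measurements. Their key rate is in general suboptimal even as $n\to\infty$. Phase-error proofs [2–5] cover losses and more general sources, but a phase-error rate does not always give the optimal rate either [6]. The strongest general method combines marginal-constrained entropy accumulation [7,8] with the Rényi hashing bound [9]. It attains the optimal rate, and deducting $\kappa\sqrt n$ from the key gives at best an error bound $e^{-\kappa^2/2V}$, where $V$ is a single-round variance.

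For independent, identical copies of a state, the true error of privacy amplification is a Gaussian tail [10,11]. The second-order analyses of QKD that we know either assume collective attacks [12] or use the phase-error structure of BB84 [13]; see also [14]. To our knowledge, the true error of a general protocol under coherent attacks has not been determined.

We determine it. Let $V_-\le V_+$ be the extreme variances of Eve's optimal single-round attacks, let $V_0\le V_-$ be the variance contributed by the source, and let $\Phi$ be the standard normal distribution function. We give an exact formula for the worst-case error $\varepsilon_n$, up to $o(1)$. It implies
$$\Phi(-\kappa/\sqrt{V_+})-o(1)\le\varepsilon_n\le\Phi(-\kappa/\sqrt{V_+})+\tfrac12\Phi(-\kappa/\sqrt{V_0})+o(1).$$
The lower bound is attained exactly when $V_-=V_+$ or $V_0=0$. In that case, for error $10^{-10}$, the deduction is about $6.36\sqrt{nV_+}$ instead of $6.79\sqrt{nV_+}$, and no smaller constant is secure.

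The main new tool is Theorem 5. It turns every affine bound on the single-round von Neumann entropy into an additive observable whose measured value bounds the extractable key. The loss is $n^{1/3}$ up to logarithms, independently of Bob's dimension.

Three ingredients also appear in the work of Jiang and Wang [15], who obtain the optimal first-order rate of a side-channel-secure protocol. These are the hashing of cross terms (see also [11,14]), a logarithmic barrier, and Hirschman interpolation on vectors. The third-order error estimate, the central limit theorem, and the matching attack are our additions. The hypothetical measurement of a source observable comes from [4].

Our main result is asymptotic in $n$, and we make no numerical claims for particular block lengths. As in [1], the source is known and independent between rounds, and the measurements act separately on each round. Optimality refers to the deduction for a given raw key and key-length rule, not to all conceivable post-processing.

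Section 2 outlines how to use the result, and Section 3 defines the protocol. Section 4 proves security. Section 5 gives the matching attack and the final result, Corollary 13. Section 6 treats three-state sources.

## 2. Step-by-Step Computation of the Key Length

1. Determine the emitted states, the class of receivers to be allowed, and the expected statistics $q$.
2. Solve one single-round convex problem: minimize Eve's conditional entropy subject to $q$. A dual solution gives the weights $f$ used in the key length.
3. Compute $V_0$ and $V_\pm$, and choose $\kappa$ from Corollary 13.

No Rényi parameter has to be optimized.

## 3. Definition of the QKD Protocol

All lengths and entropies are measured in nats.

1. Alice and Bob agree on the following parameters.
   - Finitely many states $\gamma_x$ of finite rank, with probabilities $p_x>0$. The labels $0,1$ encode the key.
   - Bob's bases, one of which is called Z, and their probabilities. The outcomes lie in a finite set that may contain "no detection".
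   - A class of *receivers*. A receiver is a finite-dimensional space $B$ with one POVM for each basis. The class must be closed under direct sums.
   - A test probability $p_{\rm test}\in(0,1)$, a distribution $q$ and a function $f$ on announcements, a message length $\lambda$, and a constant $\kappa>0$.
2. In each of $n$ rounds, Alice sends a random state $\gamma_x$ and Bob measures in a random basis. Eve attacks all signals jointly and picks each round's receiver from the class.
3. After all measurements, each round is marked for testing with probability $p_{\rm test}$. An unmarked round with $x\in\{0,1\}$, basis Z, and a detection has announcement $c_i=\mathrm{key}$. In every other round, $c_i$ consists of the label, the basis, and the outcome. Alice's labels in the key rounds form her raw key.
4. They abort unless the empirical distribution $\hat q$ of $\mathbf c=(c_1,\dots,c_n)$ satisfies $\|\hat q-q\|_1\le n^{-1/3}$.
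5. For reconciliation and verification, Alice sends a message with at most $e^\lambda$ values, computed from her raw key and public data. Bob accepts or aborts.
6. They hash with a uniformly random binary Toeplitz matrix. The key length $\ell$ is the largest multiple of $\ln2$ satisfying
$$\ell+\lambda\le\sum_{i=1}^nf(c_i)-\kappa\sqrt n.\tag{1}$$
They abort if $\ell<0$.

The *secrecy error* is the trace distance between the final state of Alice's key and all of Eve's information, and the same state with the key replaced by an independent uniform string of equal length. Aborted runs contribute zero. Let $\varepsilon_n$ be its supremum over attacks and receivers. Correctness follows from verification as usual.

Three linearly dependent pure states and the class of all lossless receivers give the quantum part of the protocol in [1]. Other admissible classes include all receivers with basis-independent detection, and one known receiver together with an ancilla that Bob ignores.

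## 4. Security Proof

The notation $\tilde O$ hides constants and powers of $\ln n$. All error terms are uniform in the attack and the receivers.

### 4.1. Equivalent Entanglement-Based Protocol

Alice may equivalently prepare $|\psi\rangle=\sum_x\sqrt{p_x}|x\rangle|\gamma_x\rangle$, where $|\gamma_x\rangle$ purifies $\gamma_x$ with a reference system that she keeps. Let $A$ be the support of her marginal $\rho_A$, and let $A'$ be the support of the signal. Attacks then correspond to states on $A^nB^n$ with marginal $\rho_A^{\otimes n}$, purified by Eve.

The announcement is a POVM $\{M_c\}$ on $AB$. Put $P_x=|x\rangle\langle x|$. Then $M_{\rm key}=K^\dagger K$, where
$$K=\sqrt{(1-p_{\rm test})p^B_Z}\;(P_0+P_1)|_A\otimes\sqrt{M_{\rm det}},$$
$p_Z^B$ is the probability of basis Z, and $M_{\rm det}$ is the detection operator in that basis. The operator $K$ maps into a *key space* on which $P_0+P_1=1$. We write $\mathcal Z(\omega)=\sum_xP_x\omega P_x$, with the same notation for several rounds.

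All further measurements in key rounds can be postponed until after the announcements. Let $\rho_{\mathbf c}$ be the state of the key spaces given $\mathbf c$. Eve holds at most its purification.

### 4.2. Single-Round Quantities

For $\omega\ge0$ on a key space, define
$$W_\omega=\ln\omega-\ln\mathcal Z\omega,\qquad C(\omega)=\operatorname{tr}\omega W_\omega,$$
taking logarithms and powers on supports. The function $C$ is convex. For a state, it equals the entropy of the key bit conditioned on a purifying system [16].

A *strategy* is a receiver together with a state $\rho$ on $AB$. It is *compatible* if its marginal is $\rho_A$ and $\operatorname{tr}\rho M_c=q_c$ for all $c$. Strategies are mixed by taking direct sums. Put
$$H(\rho)=C(K\rho K^\dagger),\qquad r=\inf_{\rho\text{ compatible}}H(\rho).$$
Thus $r$ is the optimal asymptotic rate before reconciliation. We assume that $q$ lies in the relative interior of the convex set of distributions obtainable with marginal $\rho_A$.

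**Lemma 1.** *Let $J$ be a bounded function of strategies that is affine under mixing. There are a function $f$ and a Hermitian operator $\Lambda$ on $A$ such that, with $F=\sum_cf(c)M_c$,*
$$J(\rho)\ge\operatorname{tr}\rho(F+\Lambda)\ \text{ for all strategies},\qquad\sum_cq_cf(c)=\inf_{\rm compatible}J,\qquad\operatorname{tr}\rho_A\Lambda=0.$$

*Proof.* The infimum of $J$ for a given marginal and distribution is a finite convex function of that pair. Since $\rho_A>0$, the pair $(\rho_A,q)$ is in the relative interior of its domain [17, Theorem 6.8]. There is therefore a supporting affine function at that point [17, Theorem 23.4]. Absorb all constants into $f$. ∎

A pair $(f,\Lambda)$ with these properties for $J=H$ is a *certificate*. We fix any certificate and use its $f$ in (1). Define the *gap* and the *variance* of a strategy, with $\omega=K\rho K^\dagger$, by
$$\xi(\rho)=H(\rho)-\operatorname{tr}\rho(F+\Lambda)\ge0,$$
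$$V(\rho)=\operatorname{tr}\omega\,(W_\omega-f(\mathrm{key}))^2+\sum_{c\ne\rm key}f(c)^2\operatorname{tr}\rho M_c .$$
Both are affine under mixing, and both are bounded (for $V$, see the proof of Lemma 6).

Let $V_+$ and $V_-$ be the largest and smallest limit points of $V$ along sequences of compatible strategies with $H\to r$. Let $V_0=\operatorname{tr}\rho_A\Lambda^2$. Proposition 7 shows that $V_0\le V_-$. We assume $V_+>0$.

Let $G_n=n^{-1/2}\sum_i\Lambda_{A_i}$, and let $N$ be standard normal. For a bounded function $\chi$, put
$$\chi_v(y)=\mathbb E\,\chi\big(y+\sqrt{v-V_0}\,N\big),\qquad\Psi_n[\chi]=\sup\sum_j\operatorname{tr}\alpha_j\,\chi_{v_j}(G_n).\tag{2}$$
The supremum is over finite decompositions $\rho_A^{\otimes n}=\sum_j\alpha_j$ with $\alpha_j\ge0$, and over $v_j\in[V_-,V_+]$. Write $\Psi_n(\kappa)$ for the value at the indicator of $(-\infty,-\kappa]$. Intuitively, Eve first learns what she can about the source fluctuation $G_n$ and then chooses her variance.

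We will use smooth nonincreasing functions $\chi$ that equal $1$ below $-\kappa-\zeta$ and $0$ above $-\kappa+\zeta$. For these,
$$\limsup_n|\Psi_n[\chi]-\Psi_n(\kappa)|\longrightarrow0\quad\text{as }\zeta\to0.\tag{3}$$
Indeed, replacing the indicator by $\chi$ changes $\chi_v(y)$ by at most $\min\{1,2\zeta/|y+\kappa|\}$ for every $v$. Moreover, the law of $G_n$ tends to a centered normal law of variance $V_0$, which has no atom at $-\kappa$.

### 4.3. Security Proof for the Entanglement-Based Protocol

#### 4.3.1. The Hashing Step

**Lemma 2.** *If $T$ is a projector with $\mathcal Z(T)\le e^{-k}$, the secrecy error given $\mathbf c$ is at most $\operatorname{tr}\rho_{\mathbf c}(1-T)+e^{(\ell+\lambda-k)/2}$.*

*Proof.* Write $\rho=\rho_{\mathbf c}$ and $\bar T=1-T$, and fix the public randomness of Step 5. The event that the raw key is $x$ and Bob accepts has an effect $\Omega_x$ with $0\le\Omega_x\le P_x$. For a hash function $h$, a key $y$, and a message $m$, let
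$$G_{ym}=\sum_{x\text{ with message }m}\big(1[h(x)=y]-e^{-\ell}\big)\Omega_x .$$
The error against a purification is $\frac12\mathbb E_h\sum_{y,m}\|\rho^{1/2}G_{ym}\rho^{1/2}\|_1$. Split each $G$ as $\bar TG\bar T+GT+TG\bar T$. By the triangle inequality, the first term contributes at most $\operatorname{tr}\rho\bar T$.

Distinct raw keys collide with probability exactly $e^{-\ell}$, so
$$\mathbb E_h\sum_{y,m}G_{ym}TG_{ym}=(1-e^{-\ell})\sum_x\Omega_xP_xTP_x\Omega_x\le e^{-k}.$$
For $O\in\{1,\bar T\}$, we have $\|\rho^{1/2}OGT\rho^{1/2}\|_1\le\|\rho^{1/2}OGT\|_2$. By Cauchy–Schwarz over the at most $e^{\ell+\lambda}$ pairs $(y,m)$, each of the other two terms contributes at most $\frac12e^{(\ell+\lambda-k)/2}$. ∎

#### 4.3.2. An Uncertainty Relation for Entropy Witnesses

A *witness* is a Hermitian operator $W$ on a key space with $\operatorname{tr}\omega W\le C(\omega)$ for all $\omega\ge0$. For $\tau>0$, the operator $W_\tau$ is a witness, because
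$$C(\omega)-\operatorname{tr}\omega W_\tau=D(\omega\|\tau)-D(\mathcal Z\omega\|\mathcal Z\tau)\ge0.$$

**Lemma 3.** *Fix a receiver and $n\ge2$. If $\operatorname{tr}\rho Y\le H(\rho)$ for all states $\rho$, there is a witness with $-\ln n\le W\le\ln2$ and $K^\dagger WK\ge Y-2/n$.*

*Proof.* Given $\rho$, let $\omega'=K\rho K^\dagger+\zeta1$ and $\tau=(1-1/n)\omega'+\mathcal Z\omega'/n$. Then $\mathcal Z\tau/n\le\tau\le2\mathcal Z\tau$. Operator monotonicity of the logarithm gives the required bounds on $W_\tau$, and also $W_\tau\ge W_{\omega'}-2/n$. Letting $\zeta\to0$ shows that
$$\min_\rho\max_W\operatorname{tr}\rho(K^\dagger WK-Y)\ge-2/n.$$
Both sets are compact and convex, so the minimax theorem applies. ∎

**Lemma 4.** *Let $W$ be a witness with $\|W\|<L$, where $L\ge6$. For all small $\zeta>0$, there are $\tau,\sigma>0$ with*
$$W-\zeta=\ln\tau-\ln\sigma,\qquad\mathcal Z\tau\le\sigma=\mathcal Z\sigma.$$
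*Moreover, $u(z)=\tau^z\sigma^{-z}$ satisfies $\|u(z)\|\le2$ for $|\operatorname{Re}z|\le1/(2L)$.*

*Proof.* Consider Hermitian $Y=\mathcal ZY$ with $\operatorname{tr}e^Y=1$. Since $D(\omega\|e^Y)\ge C(\omega)$ for states $\omega$, the Gibbs variational principle gives $\operatorname{tr}e^{Y+W}\le1$.

Let $d$ be the dimension, and maximize $\operatorname{tr}e^{Y+W}+(\zeta/d)\operatorname{tr}Y$ over these $Y$. The maximum is attained because $\operatorname{tr}Y\le-\|Y\|$. The Lagrange condition is
$$\mathcal Z(e^{Y+W})+\zeta/d=\mu e^Y.$$
Taking traces gives $\mu\le1+\zeta\le e^\zeta$. So we may take $\sigma=e^Y$ and $\tau=e^{Y+W-\zeta}$.

The norms of $u(z)$ and $u'(z)=\tau^z(W-\zeta)\sigma^{-z}$ depend only on $\operatorname{Re}z$. From $\tau\le2\sigma$ and operator monotonicity, $\|u\|\le\sqrt2$ for $0\le\operatorname{Re}z\le1/2$. Cauchy's estimate gives $\|u'\|\le4\sqrt2\le L$ on $\operatorname{Re}z=1/4$. Also $\|u'\|\le L$ on $\operatorname{Re}z=0$, so the three-lines theorem gives the same bound in between.

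For $0\le t\le1/(2L)$, it follows that $\|u(t)-1\|\le1/2$. Hence $\|u(t)\|\le2$ and $\|u(-t)\|=\|u(t)^{-1}\|\le2$. ∎

**Theorem 5.** *Let $W_i$ be witnesses on at most $n$ key spaces, with $\|W_i\|<L$ and $L\ge6$. For all real $k$ and $\Delta>0$, there is a projector $T$ with $\mathcal Z(T)\le e^{-k}$ and*
$$1-T\le1\Big[\sum_iW_i<k+\Delta\Big]+2\exp\Big(-\frac{\Delta}{6Ln^{1/3}}\Big).$$

*Proof.* Apply Lemma 4 to each $W_i$. Put $W_i'=W_i-\zeta$ and
$$R_i(z)=\sigma_i^{-z/2}\tau_i^z\sigma_i^{-z/2}=u_i(\bar z/2)^\dagger u_i(z/2).$$
The entire function $e^{-zW_i'/2}R_i(z)e^{-zW_i'/2}-1$ is $O(z^3)$ at zero, because the product defining $R_i$ is symmetric. Its norm is at most $4e+1<12$ for $|z|\le1/L$. By the Schwarz lemma, it is at most $12(L|z|)^3$ there.

At $s=1/(3Ln^{1/3})$, this gives $R_i(s)\ge(1-\frac4{9n})e^{sW_i'}$. Let $R,\tau,\sigma$ denote the tensor products. Since $(1-\frac4{9n})^n\ge\frac59$, for small enough $\zeta$ we obtain
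$$e^{s\sum_iW_i}\le2R(s).\tag{4}$$

We next use Hirschman's form of the three-lines theorem [18]. If $g$ is bounded and analytic on $0\le\operatorname{Re}z\le1$ and $|g(it)|\le1$, then
$$\ln|g(s)|\le s\int\beta_s(t)\ln|g(1+it)|\,dt,$$
where $\beta_s(t)=\sin(\pi s)/[2s(\cosh\pi t+\cos\pi s)]$ is an even probability density. Define
$$M_t=\sigma^{-(1-it)/2}\tau\,\sigma^{-(1+it)/2},\qquad M=\int\beta_s(t)M_t\,dt.$$
These operators are positive, and $\mathcal Z\tau\le\sigma$ implies $\mathcal Z(M)\le1$.

For a unit vector, let $g(z)=\langle R(z)\rangle$. Then $|g(it)|\le1$, and Cauchy–Schwarz gives $|g(1+it)|^2\le\langle M_t\rangle\langle M_{-t}\rangle$. Hirschman's and Jensen's inequalities yield
$$\langle R(s)\rangle\le\langle M\rangle^s.\tag{5}$$

Take $T=1[M>e^k]$, so that $\mathcal Z(T)\le e^{-k}$. Let $\Pi=1[\sum_iW_i\ge k+\Delta]$. For a unit vector in the range of $1-T$, (4) and (5) give $\langle\Pi\rangle\le2e^{-s\Delta}$. Thus $\|\Pi(1-T)\|\le2e^{-s\Delta/2}$. The claim follows from the inequality
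$$P+Q\le1+\|PQ\|,\tag{6}$$
which holds for any two projectors. ∎

From now on, $L=6+\ln n$ and $\Delta=6Ln^{1/3}\ln n$, so the last term in Theorem 5 is $2/n$.

#### 4.3.3. Controlling the Variance

For each receiver, fix a witness $W$ from Lemma 3 with $Y=F+\Lambda$. In a *hypothetical protocol*, $W$ is measured in each key round, with outcome $w_i$. Put $w_i=0$ in the other rounds, and define the *score*
$$X_i=w_i-f(c_i).$$
Let $\bar X$ and $U$ be the first- and second-moment operators of the score on $AB$. Then
$$\bar X=K^\dagger WK-F\ge\Lambda-2/n.\tag{7}$$

A witness that nearly attains the entropy also has nearly the correct second moment.

**Lemma 6.** *If $W$ is a witness, $\|W\|<L$, $\operatorname{tr}\omega\le1$, and $0<\delta\le1$, then*
$$|\operatorname{tr}\omega W^2-\operatorname{tr}\omega W_\omega^2|\le\delta+3456L^3\delta^{-3}\big(C(\omega)-\operatorname{tr}\omega W\big).$$

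*Proof.* By homogeneity, take $\operatorname{tr}\omega=1$. By letting $\zeta\to0$ in Lemma 4, we may assume $W=\ln\tau-\ln\sigma$. Write $\bar\omega=\mathcal Z\omega$ and $\xi=C(\omega)-\operatorname{tr}\omega W$.

Expanding in eigenbases shows that $\operatorname{tr}\omega^{1-t}\bar\omega^t=\mathbb Ee^{-tY}$ for a random variable $Y$ with $\mathbb EY^2=\operatorname{tr}\omega W_\omega^2$. This convex function of $t$ is at most $1$ at $t=1$. It is at most $2$ at $t=-1$, since $\omega\le2\bar\omega$. From $y^2\le e^y+e^{-y}-2$, we get $\operatorname{tr}\omega W_\omega^2\le1$.

As in proofs of recoverability inequalities [18], consider
$$\Gamma(z)=\operatorname{tr}\big[\omega^{1/2}u(z)\,\bar\omega^z\omega^{1/2-z}\big].$$
We have $|\Gamma|\le1$ on $\operatorname{Re}z=0$. The same holds on $\operatorname{Re}z=1/2$, where
$$\|u(z)\bar\omega^z\|_2^2=\operatorname{tr}[\mathcal Z(\tau)\sigma^{-z}\bar\omega\sigma^{-\bar z}]\le1.$$
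Hence $|\Gamma(s)|\le1$ for $0\le s\le1/2$. Lemma 4 and the bound on $\mathbb Ee^{-tY}$ also give $|\Gamma(z)|\le2\sqrt2<3$ for $|z|\le1/(2L)$.

Now $\Gamma(0)=1$ and $\Gamma'(0)=-\xi$. For real $t$,
$$2-2\operatorname{Re}\Gamma(it)=\|u(it)^\dagger\omega^{1/2}-\bar\omega^{it}\omega^{1/2-it}\|_2^2.$$
Comparing coefficients of $t^2$ gives $\operatorname{Re}\Gamma''(0)=d^2$, where $d=\|(W-W_\omega)\omega^{1/2}\|_2$. For $0<s\le1/(4L)$, Cauchy's estimates imply
$$1\ge\operatorname{Re}\Gamma(s)\ge1-\xi s+\tfrac12d^2s^2-48L^3s^3.$$
Therefore $d^2\le2\xi/s+96L^3s$. The quantity to be bounded is at most $d^2+2d\le3d^2/\delta+\delta/2$. Choose $s=\delta^2/(576L^3)$. ∎

**Proposition 7.** *Fix $0<\delta\le1$.*

*(a) Every strategy satisfies $|\operatorname{tr}\rho U-V(\rho)|\le\delta/2+\Theta_n(\xi(\rho)+2/n)$, where $\Theta_n=\tilde O(1)$.*

*(b) $V_0\le V_-$.*

*(c) There are $\mu_n,f^\pm,\Lambda^\pm$, bounded in $n$, with $0<1/\mu_n=\tilde O(1)$, $\sum_cq_cf^\pm(c)=r$, and $\operatorname{tr}\rho_A\Lambda^\pm=0$, such that every receiver has witnesses $W^\pm$ of norm below $L$ satisfying*
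$$K^\dagger W^\pm K-F^\pm\ge\Lambda^\pm+\mu_n\big(\pm(U-V_\pm)-\delta\big)-4/n.\tag{8}$$

*Proof.* (a) By (7), $0\le C(\omega)-\operatorname{tr}\omega W\le\xi(\rho)+2/n$. Expand the squares and apply Lemma 6 with $\delta/2$.

(b) Take compatible strategies with $\xi\le1/n$ and $V\to V_-$. The positive operator $\bar X-\Lambda+2/n$ has norm $\tilde O(1)$ and expectation at most $3/n$. So its square has expectation $o(1)$, and $\operatorname{tr}\rho\bar X^2\to V_0$. Now use $U\ge\bar X^2$ and (a), with $\delta$ arbitrarily small.

(c) Choose $\eta>0$ so that compatible strategies with $H\le r+\eta$ have $V\in[V_--\delta/2,V_++\delta/2]$. Put $\mu=\eta/\sup V$. Then $J^\pm=H-\mu(\pm(V-V_\pm)-\delta/2)$ is at least $r$ on all compatible strategies.

Apply Lemma 1 to $J^\pm$, and lower the resulting function by a constant so that its $q$-mean is $r$. Call the resulting operators $F_*^\pm,\Lambda_*^\pm$. By (a),
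$$H(\rho)\ge\operatorname{tr}\rho(F_*^\pm+\Lambda_*^\pm)+\mu\big(\pm(\operatorname{tr}\rho U-V_\pm)-\delta\big)-\mu\Theta_n(\xi(\rho)+2/n).$$
Substitute the definition of $\xi$ and divide by $1+\mu\Theta_n$. Lemma 3 then gives (8) with $\mu_n=\mu/(1+\mu\Theta_n)$. Here $(f^\pm,\Lambda^\pm)$ is a convex combination of $(f_*^\pm,\Lambda_*^\pm)$ and $(f,\Lambda)$. ∎

#### 4.3.4. The Law of Large Numbers and the Central Limit Theorem

**Lemma 8.** *Measure each round of a state with marginal $\rho_A^{\otimes n}$ separately, with outcomes $|Y_i|\le1/s$. Suppose that each first-moment operator is at least $\Lambda'\otimes1$, where $\operatorname{tr}\rho_A\Lambda'=0$, and that each second-moment operator is at most $v$. Then*
$$\Pr\Big[\sum_iY_i\le-t\Big]\le e^{-st+ns^2v}.$$

*Proof.* Since $e^{-y}\le1-y+y^2$ for $|y|\le1$, the positive operator giving the mean of $e^{-sY_i}$ is at most $1-s\Lambda'+s^2v$. Taking tensor products gives $\mathbb Ee^{-s\sum Y_i}\le(1+s^2v)^n$. Apply Markov's inequality. ∎

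For the analysis only, put each round into a sample $\Sigma$ independently with probability $\nu=n^{-2/3}$. Define
$$\hat V=\frac1{n\nu}\sum_{i\in\Sigma}X_i^2,\qquad\mathcal G=\{V_--2\delta\le\hat V\le V_++2\delta\}.$$
Let $\bar v$ be the point of $[V_-,V_+]$ nearest to $\hat V$. Let $y$ be $n^{-1/2}$ times the sum of the outcomes outside $\Sigma$. We write $\mathbb E_1$ when these outcomes are the scores, and $\mathbb E_0$ when they come from measuring $\Lambda$ on $A_i$ instead.

**Proposition 9.** *For smooth nonincreasing $\chi$ that is constant outside a bounded interval,*
$$\mathbb E_1[1_{\mathcal G}\,\chi(y)]-\mathbb E_0[1_{\mathcal G}\,\chi_{\bar v}(y)]\le\delta\|\chi''\|_\infty+\tilde O(n^{-1/6}).$$
*If the single-round marginals satisfy $\sum_i\operatorname{tr}\rho_i(\bar X_i-\Lambda)=\tilde O(1)$, the same bound holds for the absolute value.*

*Proof.* We use a Lindeberg interpolation (compare [19]). In experiment $t\in[0,1]$, each round outside $\Sigma$ independently measures its score with probability $t$, and $\Lambda$ otherwise. Call the outcome $Y_i$. Let $\theta_i$ equal $1/t$ and $-1/(1-t)$ in these two cases, and $0$ for $i\in\Sigma$. Put
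$$\varphi_t(y)=1_{\mathcal G}\,\mathbb E_N\chi\big(y+\sqrt{(1-t)(\bar v-V_0)}\,N\big).$$
Differentiating the Gaussian kernel and the probabilities of the choices gives
$$\frac d{dt}\mathbb E_t\varphi_t(y)=-\tfrac12\mathbb E_t[(\bar v-V_0)\varphi_t''(y)]+\sum_i\mathbb E_t[\theta_i\varphi_t(y)].$$
When $\theta_i\ne0$, both $\hat V$ and $y_i=y-Y_i/\sqrt n$ depend only on the other rounds, and
$$\varphi_t(y)=\varphi_t(y_i)+\varphi_t'(y_i)\frac{Y_i}{\sqrt n}+\varphi_t''(y)\frac{Y_i^2}{2n}+\tilde O(n^{-3/2}).$$
Since $\mathbb E|\theta_i|\le2$, the remainders total $\tilde O(n^{-1/2})$.

**The first two terms.** Condition on the choices and outcomes of the other rounds, and let $\rho'$ be the resulting state of round $i$. Then $\theta_i$ has mean zero, and $\theta_iY_i$ has mean $(1-\nu)\operatorname{tr}\rho'(\bar X_i-\Lambda)\ge-2/n$. As $\varphi_t'\le0$, these terms total at most $O(n^{-1/2})$. Under the extra hypothesis, positivity of $\bar X_i-\Lambda+2/n$ bounds their absolute value by $\tilde O(n^{-1/2})$.

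**The third term.** Write
$$\frac1n\sum_i\theta_iY_i^2-(1-\nu)(\hat V-V_0)=\frac1n\sum_i(a_i-b_i),$$
where
$$a_i=Y_i^2\Big(\frac{1[\theta_i>0]}t-\frac{1-\nu}{\nu}1[i\in\Sigma]\Big),\qquad b_i=\frac{Y_i^2\,1[\theta_i<0]}{1-t}-(1-\nu)V_0.$$
Each $a_i$ has mean zero given all other rounds, so the $a_i$ are uncorrelated. The $b_i$ are independent and centered, because the marginal is $\rho_A^{\otimes n}$. The mean absolute value of the displayed difference is therefore
$$\tilde O\big(n^{-1/2}[\nu^{-1/2}+t^{-1/2}+(1-t)^{-1/2}]\big).$$
On $\mathcal G$, we have $|\hat V-\bar v|\le2\delta$. Integrating over $t$ proves both claims. ∎

#### 4.3.5. Security Theorem

**Theorem 10.** *For every reconciliation procedure, and every length $\ell(\mathbf c)$ satisfying (1),*
$$\varepsilon_n\le\Psi_n(\kappa)+o(1).$$

*Proof.* Fix $\Sigma$ and an accepted $\mathbf c$, and let $k=\ell+\lambda+2\ln n$. Let $E_o$ be the joint spectral projectors of the witnesses $W_i$ in the sampled key rounds. The outcome $o$ and the string $\mathbf c$ determine $\hat V$.

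On the other key rounds, use $W^+$ if $\hat V>V_++2\delta$, use $W^-$ if $\hat V<V_--2\delta$, and use $W$ otherwise. Let $T_o$ be the corresponding projector from Theorem 5. Then $T=\sum_oE_o\otimes T_o$ is a projector with $\mathcal Z(T)\le e^{-k}$.

Apply Lemma 2 and average over $\mathbf c$ and $\Sigma$. The secrecy error is at most $3/n$ plus the probability that Step 4 passes and the chosen witnesses give
$$\sum_{i\notin\Sigma}w_i<\sum_{i=1}^nf(c_i)-\kappa\sqrt n+\tilde O(n^{1/3}).\tag{9}$$
At a cost of $o(1)$, assume $|\Sigma|\le2n^{1/3}$.

**Bounding the cases $W^\pm$.** Each case may be evaluated in the experiment that always measures that witness outside $\Sigma$. Put $X_i^\pm=w_i-f^\pm(c_i)$. Since $f$ and $f^\pm$ have the same $q$-mean, Step 4 and (9) imply $\sum_{i\notin\Sigma}X_i^\pm\le O(n^{2/3})$. Consider
$$Y_i=\frac{X_i^\pm\,1[i\notin\Sigma]}{1-\nu}\mp\mu_n\Big(\frac{X_i^2\,1[i\in\Sigma]}\nu-V_\pm\Big)+\mu_n\delta+\frac4n .$$
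By (8), its first-moment operator is at least $\Lambda^\pm$. Its range and its second-moment operator are $\tilde O(n^{2/3})$. The event in question forces $\sum_iY_i\le-n\mu_n\delta+O(n^{2/3})$. Lemma 8 with $s=n^{-5/6}$ shows that it has probability $o(1)$.

**Bounding the case $W$.** Here (9) implies $y\le-\kappa+o(1)$. Take $\chi$ as in (3), equal to $1$ below $-\kappa+\zeta/2$. For large $n$, the probability is at most $\mathbb E_1[1_{\mathcal G}\chi(y)]$.

The outcomes in $\Sigma$ decompose the product marginal of Alice's other systems. Appending $|\Sigma|$ fresh copies of $\rho_A$ gives a decomposition as in (2), and changes $y$ by $o(1)$. Hence $\mathbb E_0[1_{\mathcal G}\chi_{\bar v}(y)]\le\Psi_n[\chi]+o(1)$.

Apply Proposition 9. Let $n\to\infty$, then $\delta\to0$, and then $\zeta\to0$, using (3). ∎

## 5. Necessity of the Finite-Size Deduction

A converse must exclude wasteful reconciliation, such as a message that is padded with zeros. Suppose that $q$ determines the joint law of Alice's and Bob's raw symbols. Let $h_{\rm ec}$ be $q_{\rm key}$ times the entropy of her symbol given his, and assume $h_{\rm ec}<r$.

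We call reconciliation *standard* if the message is a random Toeplitz hash with
$$nh_{\rm ec}+n^{3/4}\le\lambda\le nr-n^{3/4}.$$
Bob decodes by minimum empirical conditional entropy, reserving $O(\ln n)$ bits for verification. By the method of types, he succeeds with probability $1-o(1)$ whenever the empirical law of the raw symbols and announcements is within $O(n^{-1/3})$ of the expected one.

Let $\eta_x$ be Eve's unnormalized state for raw key $x$, and let $\eta=\sum_x\eta_x$. Define a random variable $I$ as follows. For each eigenpair $(a,e)$ of some $\eta_x$ and each eigenpair $(b,e')$ of $\eta$, it takes the value $\ln(b/a)$ with probability $a|\langle e|e'\rangle|^2$. Its mean is the conditional entropy of the raw key. Also $\mathbb Ee^{-I}\le1$, because $\eta_x\le\eta$.

The following converse is in the spirit of [10,11].

**Lemma 11.** *Every function $h$ of the raw key with $e^m$ values has secrecy error at least $\Pr[I\le m-3\ln n]-2/n$.*

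*Proof.* Put $k=m-3\ln n$. Li's one-shot test [20], applied to each pair $(\eta_x,\eta)$, gives projectors $T_x$ with
$$\sum_x\operatorname{tr}\eta_xT_x\ge\Pr[I\le k],\qquad\sum_x\operatorname{tr}\eta T_x\le e^k.$$
Let $T_y'=1[\sum_{h(x)=y}T_x>n^{-2}]$. Then $\|T_x(1-T'_{h(x)})\|\le1/n$, so (6) gives $T_x\le T'_{h(x)}+1/n$. The test $\sum_y|y\rangle\langle y|\otimes T_y'$ accepts the real state with probability at least $\Pr[I\le k]-1/n$. It accepts the ideal state with probability at most $e^{-m}n^2e^k=1/n$. ∎

**Theorem 12.** *With standard reconciliation, $\varepsilon_n\ge\Psi_n(\kappa)-o(1)$. This remains true for any hash family in Step 6, and for any longer key.*

*Proof.* Take $\chi$ as in (3), vanishing above $-\kappa-\zeta/2$. Choose a decomposition that attains $\Psi_n[\chi]$ up to $o(1)$. Since $|\partial_v\chi_v|\le\|\chi''\|_\infty/2$, we may round the $v_j$ so that it has at most $n$ terms. We may also average it over permutations. Write its terms as $\pi_j\hat\alpha_j$, with $\hat\alpha_j$ normalized.

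**Making Eve's measurement gentle.** We use the chain rule as in information-theoretic de Finetti theorems [21]. The index $j$ has mutual information at most $\ln n$ with $A^n$. So there is an $m\ge n-n/\ln n$ for which
$$\sum_j\pi_jd_j\le\frac{(\ln n)^2}n,\qquad d_j=D\big(\hat\alpha_j^{(m)}\,\big\|\,\hat\alpha_j^{(m-1)}\otimes\rho_A\big).$$
Here the superscript denotes the marginal on the first systems. Replace $\hat\alpha_j$ by $\beta_j=\hat\alpha_j^{(m)}\otimes\rho_A^{\otimes(n-m)}$. This is still a decomposition of $\rho_A^{\otimes n}$. Its value changes by $o(1)$, because the last $n-m$ terms of $G_n$ have total variance $o(1)$.

Identify vectors on $AA'$ with operators so that $\psi$ corresponds to $\rho_A^{1/2}$. Let $\phi^j$ correspond to $\beta_j^{1/2}$. The vector $\sum_j\sqrt{\pi_j}|j\rangle|\phi^j\rangle$ purifies $\rho_A^{\otimes n}$, so Eve can create it by acting on the signals. She then measures $j$.

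Each single-round marginal $\phi_i$ of $\phi^j$ satisfies
$$1-\langle\psi|\phi_i|\psi\rangle\le\big\|\beta_j^{1/2}-(\rho_A\otimes\operatorname{tr}_i\beta_j)^{1/2}\big\|_2^2\le d_j.\tag{10}$$
The last step uses permutation symmetry and $2-2\operatorname{tr}\sqrt\beta\sqrt{\beta'}\le D(\beta\|\beta')$.

**The attack.** Mix two compatible strategies with gaps at most $1/n$ and variances $V_\pm+o(1)$ to obtain variance $v_j+o(1)$. Eve applies the corresponding isometry $A'\to BE$ to every signal. The receiver is the same direct sum for all $j$. We now evaluate $H$ and $\xi$ on states of $AA'$ through this isometry.

Let $S$ denote von Neumann entropy, and put $\epsilon_j=d_j+1/n$. Let $\phi_i'$ be $\phi_i$ conjugated by $2|\psi\rangle\langle\psi|-1$, and let $\bar\phi_i=(\phi_i+\phi_i')/2$. By (10), $\bar\phi_i$ is a mixture in which $\psi$ has weight at least $1-d_j$. The dimension of $AA'$ is fixed, and $\xi$ is convex and bounded. Therefore
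$$S(\phi_i)\le S(\bar\phi_i)=\tilde O(\epsilon_j),\qquad\xi(\bar\phi_i)=O(\epsilon_j).$$

Let $\mathcal N$ be the channel whose output is the announcement together with the key space. Then $H=S\circ\mathcal Z\mathcal N-S\circ\mathcal N$. Concavity of the first term, and data processing of the Holevo quantity for the second, give
$$\tfrac12[\xi(\phi_i)+\xi(\phi_i')]\le\xi(\bar\phi_i)+S(\bar\phi_i).$$
Hence $\xi(\phi_i)=\tilde O(\epsilon_j)$. Since $n\sum_j\pi_j\epsilon_j=\tilde O(1)$, the extra hypothesis of Proposition 9 holds.

**The score.** We have $D(\phi^j\|\bigotimes_i\phi_i)=\sum_iS(\phi_i)$. This is $\tilde O(1)$ outside a set of branches $j$ of probability $o(1)$. In the remaining branches, an event of probability at most $e^{-n^{1/7}}$ under the product state has probability $o(1)$ under $\phi^j$, by data processing.

Apply Bernstein's inequality to the product state, and use (10) and Proposition 7(a) with arbitrarily small $\delta$. It follows that, with probability $1-o(1)$, Steps 4 and 5 succeed and $\hat V=v_j+o(1)$. Proposition 9, with $\delta\to0$, now gives
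$$\Pr\Big[\sum_iX_i\le-(\kappa+\zeta/4)\sqrt n\Big]\ge\Psi_n[\chi]-o(1).\tag{11}$$

**The score measures Eve's actual uncertainty.** Condition on $j$ and $\mathbf c$, and put $w=\sum_iw_i$. Consider Toeplitz hashing with no message and no verification. Comparing its lower bound in Lemma 11 with its upper bound from Lemma 2 and Theorem 5 gives
$$\Pr[I\le k]\le\Pr[w\le k+\Delta']+5/n\quad(k\ge0),\qquad\Delta'=\Delta+6\ln n.$$
Also $\Pr[I\le k]\le e^k$ and $w\le n$. So the positive part of $\Pr[I\le k]-\Pr[w\le k+\Delta']$ has integral at most $6$ over $k\in\mathbb R$. The monotone coupling of $I$ and $w$ consequently satisfies
$$\mathbb E|I-w|\le\mathbb EI-\mathbb Ew+2\Delta'+12.\tag{12}$$

Average over $\mathbf c$. By strong subadditivity, $\mathbb EI$ is at most the sum of the single-round conditional entropies. Each is at most $H(\phi_i)+2S(\phi_i)$, where the second term accounts for Eve not holding the purification of $\phi_i$. By (7), $H(\phi_i)\le\mathbb Ew_i+\xi(\phi_i)+2/n$. Averaging also over $j$, (12) gives
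$$\mathbb E|I-w|=\tilde O(n^{1/3}).\tag{13}$$

**Summary of the proof.** By (11), (13), and Lemma 11, the message and the key together have secrecy error at least $\Psi_n[\chi]-o(1)$.

The message alone has secrecy error $o(1)$. This follows from Theorem 10, since $\lambda\le nr-n^{3/4}$ permits arbitrarily large $\kappa$. Verification fails with probability $o(1)$. By the triangle inequality, the key conditioned on the message has error at least $\Psi_n[\chi]-o(1)$. Let $\zeta\to0$ and use (3). ∎

We can now state the final result, with the convention $\Phi(-\kappa/0)=0$.

**Corollary 13.** *Let $q$ be as in Section 4.2, let $(f,\Lambda)$ be a certificate with $V_+>0$, and use standard reconciliation. Then the worst-case secrecy error over coherent attacks is*
$$\varepsilon_n=\Psi_n(\kappa)+o(1).$$
*Moreover:*

*(a) The worst-case error over collective attacks tends to $\Phi(-\kappa/\sqrt{V_+})$.*

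*(b) If $V_-=V_+$ or $V_0=0$, then $\varepsilon_n\to\Phi(-\kappa/\sqrt{V_+})$. Otherwise, $\liminf\varepsilon_n$ is strictly larger.*

*(c) In all cases,*
$$\limsup\varepsilon_n\le\Phi(-\kappa/\sqrt{V_+})+\tfrac12\Phi(-\kappa/\sqrt{V_0})\le\tfrac34e^{-\kappa^2/2V_+}.$$

*Proof.* The formula combines Theorems 10 and 12.

For (a), the sample in Theorem 10 is independent of the other rounds, so only the trivial decomposition occurs. Conversely, that decomposition makes the attack of Theorem 12 collective.

For (c), let $\chi$ be the indicator of $(-\infty,-\kappa]$. If $y>-\kappa$, then $\chi_v(y)$ increases with $v$. Otherwise, $\chi_{V_+}(y)\ge1/2$. Thus $\chi_v\le\chi_{V_+}+\chi/2$, and the central limit theorem for $G_n$ gives the first inequality. The second uses $\Phi(-t)\le\frac12e^{-t^2/2}$.

The first claim of (b) follows from (2) if $V_-=V_+$, and from (a) and (c) if $V_0=0$. For the second claim, decompose $\rho_A^{\otimes n}$ by measuring $\Lambda^T$ on each $A'$. The outcome has covariance $\operatorname{tr}(\Lambda\rho_A^{1/2}\Lambda\rho_A^{1/2})>0$ with $\Lambda$. In the bivariate normal limit, the conditional mean of $G_n$ is below $-\kappa$ with positive probability. Choosing $V_-$ on that event and $V_+$ elsewhere strictly increases the value. ∎

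The second case of (b) resembles the way feedback improves second-order coding rates when optimal inputs have different variances [22].

**Comparison with the Rényi method.** A proof based on [9] that subtracts $\lambda$ from the sandwiched entropy $\tilde H_\alpha^\uparrow$ of the raw key certifies at best
$$4^{-s}\,\mathbb E\big[1_{\rm accept}\,e^{s(\ell+\lambda-\tilde H^\uparrow_\alpha)}\big],\qquad s=1-1/\alpha.$$
Given $\mathbf c$, we have $\tilde H_\alpha^\uparrow\le-t^{-1}\ln\mathbb Ee^{-tI}$ with $t=s/(1+s)$ [23, Corollary 4]. By Jensen's inequality, the certified error is at least
$$4^{-s}\big(\mathbb E[1_{\rm accept}\,e^{t(\ell+\lambda-I)}]\big)^{1+s}.$$
For the collective attack above, (13) shows that $(\ell+\lambda-I)/\sqrt n$ is asymptotically normal with mean $-\kappa$ and variance $V_+$. By Fatou's lemma, the certified error is at least $e^{-\kappa^2/2V_+}-o(1)$ for every choice of $\alpha$. Part (c) therefore gives a key longer by order $\sqrt n$ for the same $f$ and the same error.

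## 6. Application to Three Source States

Take three pure states $\gamma_0,\gamma_1,\gamma_+$ with probabilities $p_Z^A/2,\ p_Z^A/2,\ p_X^A$, and two bases Z and X for Bob. Corollary 13 applies whether or not the states are linearly dependent, and with or without losses. We show that the error is the plain Gaussian tail in two basic cases.

The first is the usual model of state-preparation flaws.

**Proposition 14.** *Suppose the states have a real Gram matrix, and Bob measures Pauli Z or X on a qubit that may be lost. Then $V_-=V_+$.*

*Proof.* The matrices $\rho_A,K,M_c$ are real. By averaging with complex conjugates, we may take $\Lambda$ and $W$ real too. For an ignored ancilla, we may use $W\otimes1$, since discarding the ancilla cannot increase $C$.

Discard the ancillas from sequences that define $V_\pm$, and pass to limits $\rho^\pm$. These are optimal compatible states. Proposition 7(a) gives $|V_\pm-\operatorname{tr}\rho^\pm U|\le\delta/2+2\Theta_n/n$. Replacing $\rho^\pm$ by their real parts preserves optimality and $\operatorname{tr}\rho^\pm U$.

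For real $\rho$, the distribution $q$ determines $\mathcal Z(K\rho K^\dagger)$. Hence $H$ is a constant minus $S(K\rho K^\dagger)$. Strict concavity gives $K\rho^+K^\dagger=K\rho^-K^\dagger$, so $\operatorname{tr}\rho^+U=\operatorname{tr}\rho^-U$. Let $n\to\infty$ and $\delta\to0$. ∎

The second case lies in the setting of [1] and has a closed form. Let $h_2$ be the binary entropy.

**Proposition 15.** *Let $\gamma_0\perp\gamma_1$ and $|\gamma_+\rangle=a|\gamma_0\rangle+b|\gamma_1\rangle$, with $a,b>0$. Allow all lossless receivers. Let $q$ come from ideal measurements after a depolarizing channel with error rate $Q\in(0,1/2)$. Put $p=(1-p_{\rm test})p_Z^Ap_Z^B$ and $w=\frac12\ln\frac{1-Q}Q$.*

*Then $r=p(\ln2-h_2(Q))$, and there is a certificate with $V_-=V_+=V$, where*
$$V=w^2\left[4pQ(1-Q)+\frac{p^2}{p_X^B}\left(\frac{a^4+b^4}{2a^2b^2p_Z^A}+\frac{(2ab)^{-2}-(1-2Q)^2}{p_X^A}\right)\right].$$
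*No certificate has smaller $V_+$. The optimal deduction for error $\varepsilon<1/2$ is therefore $\sqrt{nV}\,\Phi^{-1}(1-\varepsilon)+o(\sqrt n)$.*

*Proof.* A Naimark dilation changes none of $q,H,V$, so assume that Bob's X observable $O$ satisfies $O^2=1$. Let $\sigma_1=|0\rangle\langle1|+|1\rangle\langle0|$ and $H_0=\ln2-h_2(Q)$. For $\tau=1+(1-2Q)\sigma_1\otimes O$, we have $\mathcal Z\tau=1$, which gives the witness
$$W=\ln\tau=H_0+w\big(\sigma_1\otimes O-(1-2Q)\big).$$
Linear dependence of the three states implies, as quadratic forms on $AB$,
$$K^\dagger(\sigma_1\otimes O)K=p\sum_x\frac{t_x}{p_x}P_x\otimes O,\qquad(t_0,t_1,t_+)=\frac{(-a^2,-b^2,1)}{2ab}.$$
The expected means of Bob's X outcome $o=\pm1$ are $m_0=m_1=0$ and $m_+=2ab(1-2Q)$. Define
$$f(\mathrm{key})=H_0,\qquad f(x,\mathrm X,o)=\frac{pw\,t_x}{p_xp_X^B}(o-m_x),$$
and $f=0$ otherwise. Then
$$K^\dagger WK-F=w(1-2Q)\big(pP_+/p_X^A-K^\dagger K\big).$$
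This operator acts only on $A$ and has mean zero, so we take it as $\Lambda$. It follows that $r\ge pH_0$. Independent bit and phase flips, each of probability $Q$, give a compatible strategy attaining this value. Hence $(f,\Lambda)$ is a certificate.

Since $W^2$ is affine in $\sigma_1\otimes O$, every compatible strategy has
$$\operatorname{tr}\rho U=4pw^2Q(1-Q)+\frac{p^2w^2}{p_X^B}\sum_x\frac{t_x^2(1-m_x^2)}{p_x}=V.$$
Proposition 7(a) gives $V_\pm=V$.

Finally, the optimal state just described has full rank. Near it, $H$ is smooth, and Bob's six conditional means can be varied freely while the marginal stays fixed. Any other certificate $f'$ must have the same derivatives in these means. So $f'-f$ does not depend on Bob's outcome. In the optimal state, the score has mean zero given "key", and also given each announced label and basis. Its variance for $f'$ is therefore $V+\sum_cq_c(f'(c)-f(c))^2\ge V$. ∎

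On these statistics, the bound of [1] gives at most $-\ln\max(a^2,b^2)-h_2(Q)$ per key round before reconciliation. This is below $\ln2-h_2(Q)$ whenever $a\ne b$. The improved first-order rate is known from [2]. The exact second-order term is the new part.

## 7. Conclusions

We have determined the secrecy error of prepare-and-measure QKD at the $\sqrt n$ scale, for imperfect sources, lossy channels, and uncharacterized receivers. The resulting key is longer than the one certified by the Rényi method, and the deduction cannot be reduced further. Coherent attacks gain over collective attacks at this scale exactly when the source contributes variance and Eve's optimal attacks have different variances.

It remains open to make the $o(1)$ terms small at practical block lengths, and to treat correlated or partially characterized sources.
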